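\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\gen}{\operatorname{gen}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{The genus of $G_2$ over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple algebraic group of type $G_2$ over a field $K$ of characteristic not $2$. We prove that $G$ is determined by its maximal tori when $K$ is the function field of a curve over a global or $p$-adic field, and when $K$ is a rational function field in at least five variables over an arbitrary field. In the first case the same holds for groups of type $F_4$ split by a quadratic extension, if the characteristic is not $3$. We also show that, over every function field of transcendence degree at least five, the genus of $G$ embeds in the third unramified cohomology group.
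\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

In \cite{PrR}, Prasad and Rapinchuk studied how much of a simple algebraic group can be recovered from its maximal tori, with applications to the lengths of closed geodesics. The question makes sense over any field $K$. The \emph{genus} $\gen_K(G)$ is the set of isomorphism classes of inner $K$-forms of $G$ that have the same isomorphism classes of maximal $K$-tori as $G$. It is \emph{trivial} if it has one element. The genus is conjectured to be finite over finitely generated fields of good characteristic, and the genus problem also asks when it is trivial \cite[\S 8]{RRsurvey}.

For type $G_2$ the answer depends on the field. The genus is trivial over number fields \cite[Theorem 7.5]{PrR}, while Beli, Gille and Lee constructed fields over which it is not \cite{BGL}. Chernousov, Rapinchuk and Rapinchuk proved that it is trivial over $k(x)$ for a number field $k$, and finite over the function field of any curve over $k$ \cite{CRR1}. They later obtained the same two statements for groups of type $F_4$ split by a quadratic extension \cite[Theorems 1.10 and 1.11]{CRR2}. They also showed that a group of type $G_2$ defined over a finitely generated field $F$ of characteristic not $2$ or $3$ has trivial genus over $F(x_1,\dots,x_6)$ \cite[Theorem 1.6]{CRR2}. Recently I.~Rapinchuk extended the finiteness statements to function fields of $p$-adic surfaces for odd $p$ \cite{Rap}.

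Our main result is Theorem \ref{thm:main}. Its first part replaces ``finite'' by ``trivial'' over the function field of every curve over a global or $p$-adic field, both for $G_2$ and for quadratically split $F_4$. Its second part shows that every group of type $G_2$ over $F(x_1,\dots,x_n)$ has trivial genus when $n\ge 5$. Here $F$ is any field of characteristic not $2$, and the group need not be defined over $F$. We do not settle the genus problem over all finitely generated fields; Remark \ref{rmk:open} describes what remains.

The method is local-to-global. The tori of $G$ determine which quadratic extensions split the norm form of its octonion algebra. We show that this information determines the form, or at least its residue, over suitable completions of $K$. A Hasse principle in Galois cohomology then recovers the form. Comparing residues is the approach taken for quaternion algebras in \cite{GS,RRdiv} and for $G_2$ in \cite{CRR1}. Garibaldi and Saltman \cite{GS} also treat higher Pfister forms, under a hypothesis which for octonions concerns quaternion subalgebras.

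In high dimension the residue along a divisor is a quaternion algebra over a function field that we cannot control. We avoid working over that field. A Lefschetz theorem shows that two different residues stay different on some subvariety $Z$ of codimension two. Blowing up $Z$ adjoins a variable to its function field, and the function field of any conic over $Z$ becomes a quadratic extension of the new residue field. This is enough to tell the two residues apart.

The paper is organized as follows.

In Section \ref{sec:pfister} we translate the problem into one about Pfister forms.

In Section \ref{sec:local} we compare the forms over real closures and over complete discretely valued fields.

In Section \ref{sec:hasse} we recall two injectivity theorems and prove the Lefschetz statement that we need.

Finally, in Section \ref{sec:global} we assemble the local results and determine the genus.

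\section{Pfister forms for $G_2$ and $F_4$}\label{sec:pfister}

\subsection{Pfister forms}

All fields have characteristic not $2$, except for some residue fields in \S\ref{subsec:globalres} and Theorem \ref{thm:kato}. We write $H^r(K)=H^r(K,\ZZ/2)$ and use \cite{Lam} for basic facts on quadratic forms.

An $r$-fold Pfister form
\[
\varphi=\pf{a_1,\dots,a_r}=\langle 1,-a_1\rangle\otimes\cdots\otimes\langle 1,-a_r\rangle
\]
is either anisotropic or hyperbolic. In the second case we call it \emph{split}. It is determined up to isometry by its class $e(\varphi)=(a_1)\cdots(a_r)\in H^r(K)$, by \cite{OVV} and the Arason--Pfister theorem. Write $\varphi=\langle 1\rangle\perp\varphi'$, and let $D_K(\varphi')$ be the set of nonzero values of $\varphi'$ over $K$. We always assume $r\ge2$.

\begin{defn}
For $r$-fold Pfister forms $\varphi,\psi$ over $K$ we write $\varphi\approx\psi$ if, for every $f\in K^\times$, the field $K(\sqrt f)$ splits $\varphi$ exactly when it splits $\psi$. The element $f$ is allowed to be a square.
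\end{defn}

\begin{lemma}\label{lem:values}
The field $K(\sqrt f)$ splits $\varphi$ if and only if $-f\in D_K(\varphi')$. Hence $\varphi\approx\psi$ if and only if $D_K(\varphi')=D_K(\psi')$.
\end{lemma}

\begin{proof}
If $\varphi$ is split, then $\varphi'$ is isotropic and both conditions hold. Suppose $\varphi$ is anisotropic. If $f$ is a square, neither condition holds. Otherwise $\varphi$ becomes isotropic over $K(\sqrt f)$ exactly when it contains a scalar multiple of $\langle1,-f\rangle$. Every nonzero value of $\varphi$ is a similarity factor, so this means that $\varphi$ contains $\langle 1,-f\rangle$. Now apply Witt cancellation.
\end{proof}

The next lemma uses generic splitting fields, as does \cite[Theorem 1.6]{CRR2}.

\begin{lemma}\label{lem:generic}
Let $\varphi,\psi$ be $r$-fold Pfister forms over a field $\kappa$. If $\varphi\approx\psi$ over $\kappa(s_1,\dots,s_m)$ for some $m\ge 2^{r-1}-1$, then $\varphi\cong\psi$.
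\end{lemma}

\begin{proof}
By symmetry we may assume that $\psi$ is anisotropic. Put $j=2^{r-1}-1$ and choose a subform $q=\langle1,d_0,\dots,d_j\rangle$ of $\varphi$. It has dimension $2^{r-1}+1$, so it is a Pfister neighbor of $\varphi$. Let
\[
f=-(d_0+d_1s_1^2+\cdots+d_js_j^2).
\]
The field $\kappa(s_1,\dots,s_m)(\sqrt f)$ splits $\varphi$, and therefore splits $\psi$. It is purely transcendental over the function field $\kappa(q)$, so $\kappa(q)$ splits $\psi$. By the Cassels--Pfister subform theorem, $q$ is similar to a subform of $\psi$. Thus $q$ is a neighbor of both $\varphi$ and $\psi$, and the two forms are isometric.
\end{proof}

\subsection{Maximal tori}

We recall the classification that we use; see \cite[\S\S 8--9]{Serre} and \cite[Part 1, \S22]{GMS}.

A group $G$ of type $G_2$ is the automorphism group of an octonion algebra. It is determined by the norm form $\varphi_3(G)$, which is a $3$-fold Pfister form.

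For type $F_4$ we assume that the characteristic is not $3$. Such a group is \emph{quadratically split} if it splits over an extension of degree at most two. Equivalently, its Albert algebra is reduced \cite[Appendix 2]{CRR2}. It is then determined by a $3$-fold Pfister form $\varphi_3(G)$ and a $5$-fold Pfister form $\varphi_5(G)$, and it is isotropic exactly when $\varphi_5(G)$ is split.

In both types, $G$ is split exactly when $\varphi_3(G)$ is split. All of these forms are compatible with extension of the base field.

\begin{prop}\label{prop:tori}
Let $K$ be infinite, let $G$ be of type $G_2$ or quadratically split of type $F_4$, and let $G'\in\gen_K(G)$. In type $F_4$ the group $G'$ is quadratically split. Moreover $\varphi_3(G)\approx\varphi_3(G')$, and in type $F_4$ also $\varphi_5(G)\approx\varphi_5(G')$.
\end{prop}

\begin{proof}
It suffices to prove the following for every group $H$ of either type and every $L/K$ of degree at most two. The group $H_L$ is split (respectively isotropic) if and only if $H$ has a maximal $K$-torus that is split (respectively isotropic) over $L$. This is standard, cf.~\cite[Lemma 6.17]{PlR}, and we recall the argument. Only the forward implication for $[L:K]=2$ needs proof.

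Let $\sigma$ generate the Galois group of $L/K$. Let $\mathcal P$ be the $K$-variety of parabolic subgroups having the type of a minimal parabolic of $H_L$. The Weil restriction of $\mathcal P_L$ is $K$-rational, and geometrically it is $\mathcal P\times\mathcal P$. Since the Weyl group contains $-1$, the pairs of opposite parabolics form a dense open subset. Hence some minimal parabolic $P$ of $H_L$ is opposite to $\sigma P$.

The Levi subgroup $P\cap\sigma P$ descends to $K$. Any maximal $K$-torus of it is maximal in $H$ and contains its connected center. Over $L$, that center contains a maximal split torus of $H_L$. Both assertions follow.
\end{proof}

\section{Computations over completions}\label{sec:local}

Throughout this section $\varphi\approx\psi$ are $r$-fold Pfister forms over $K$. For a discrete valuation $v$ we write $K_v$ for the completion and $\kappa(v)$ for the residue field.

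\begin{lemma}\label{lem:complete}
We have $\varphi\approx\psi$ over $K_v$.
\end{lemma}

\begin{proof}
The field $K$ is dense in $K_v$, and the squares are open in $K_v^\times$. Therefore $D_{K_v}(\varphi')=D_K(\varphi')\cdot K_v^{\times2}$, and likewise for $\psi'$. Apply Lemma \ref{lem:values}.
\end{proof}

\subsection{Real places}

\begin{prop}\label{prop:real}
The forms $\varphi$ and $\psi$ are isometric over every real closure of $K$.
\end{prop}

\begin{proof}
Over a real closure, $\varphi$ is either split or positive definite. It is positive definite exactly when all elements of $D_K(\varphi')$ are positive. Apply Lemma \ref{lem:values}.
\end{proof}

\subsection{Global residue fields}\label{subsec:globalres}

Suppose that $\kappa(v)$ is a global field of positive characteristic. The residue map
\begin{equation}\label{eqn:residue}
\partial_v\colon H^3(K_v)\longrightarrow\Br(\kappa(v))[2]
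\end{equation}
is then an isomorphism, compatible with finite unramified extensions. In odd residue characteristic this follows from $H^3(\kappa(v))=0$. In residue characteristic $2$ it is a theorem of Kato, which applies because $[\kappa(v):\kappa(v)^2]=2$; see \cite{Kato82} and \cite[\S1]{Kato86}.

\begin{prop}\label{prop:globalres}
If $r=3$ and $\kappa(v)$ is a global field of positive characteristic, then $\varphi\cong\psi$ over $K_v$.
\end{prop}

\begin{proof}
Let $\alpha$ and $\beta$ be the residues of $e(\varphi)$ and $e(\psi)$. Apply Lemma \ref{lem:complete} and (\ref{eqn:residue}) to the unramified quadratic extensions of $K_v$. It follows that $\alpha$ and $\beta$ are split by the same separable quadratic extensions of $\kappa(v)$.

Suppose $\alpha\ne\beta$. By the Brauer--Hasse--Noether theorem, after interchanging them there is a place $u$ with $\alpha_u\neq0$ and $\beta_u=0$. Weak approximation gives a separable quadratic field extension that is split at $u$ and is a field at each place where $\beta$ is nonzero. It splits $\beta$ but not $\alpha$, a contradiction. Thus $\alpha=\beta$, and (\ref{eqn:residue}) gives $e(\varphi)=e(\psi)$ over $K_v$.
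\end{proof}

\subsection{Exceptional divisors}

Now let $r=3$, and let $v$ have uniformizer $\pi$ and residue characteristic not $2$. Using $\pf{x,y}\cong\pf{x,-xy}$ we can write
\begin{equation}\label{eqn:normal}
\varphi=\pf{a,b,c\pi^{\epsilon}},\qquad \psi=\pf{a',b',c'\pi^{\epsilon'}},
\end{equation}
where $a,b,c,a',b',c'\in K$ are units at $v$ and $\epsilon,\epsilon'\in\{0,1\}$. Then $\partial_ve(\varphi)=\epsilon\,(\bar a,\bar b)$. By Springer's theorem, $K_v$ splits $\varphi$ exactly when $\kappa(v)$ splits
\begin{equation}\label{eqn:springer}
\pf{\bar a,\bar b,\bar c}\quad\text{if }\epsilon=0,\qquad\qquad \pf{\bar a,\bar b}\quad\text{if }\epsilon=1.
\end{equation}
The same criterion holds over unramified extensions of $K_v$.

\begin{lemma}\label{lem:ramified}
We have $\partial_ve(\varphi)=0$ if and only if $\partial_ve(\psi)=0$.
\end{lemma}

\begin{proof}
Suppose that $\partial_ve(\varphi)=0$ and $\partial_ve(\psi)\ne0$. Then $\epsilon'=1$ and $\psi$ is anisotropic over $K_v$. By Lemma \ref{lem:complete} so is $\varphi$, which forces $\epsilon=0$. The field $K_v(\sqrt{c'\pi})$ splits $\psi$. It has residue field $\kappa(v)$, so it does not split $\varphi$. This contradicts Lemma \ref{lem:complete}.
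\end{proof}

Let $R$ be a regular local ring of dimension $m\ge1$, with fraction field $K$ and residue field $\kappa$ of characteristic not $2$. The order of vanishing at the closed point is a discrete valuation $w$. It belongs to the exceptional divisor of the blow-up of that point, and
\[
\kappa(w)=\kappa(s_1,\dots,s_{m-1}).
\]
Units of $R$ are units at $w$, and their residues lie in $\kappa$.

\begin{prop}\label{prop:blowup}
Let $a,b,c,a',b',c'\in R^\times$.
\begin{enumerate}
\item Suppose that $m\ge2$, that $\pi$ belongs to a regular system of parameters, and that $\varphi=\pf{a,b,c\pi}$ and $\psi=\pf{a',b',c'\pi}$. Then $(\bar a,\bar b)=(\bar a',\bar b')$ in $\Br(\kappa)$.
\item Suppose that $m\ge4$ and that $\varphi=\pf{a,b,c}$ and $\psi=\pf{a',b',c'}$. Then $\varphi\cong\psi$ over $K_w$.
\end{enumerate}
\end{prop}

\begin{proof}
Every extension of $\kappa(w)$ of degree at most two lifts to an unramified extension of $K_w$. We apply Lemma \ref{lem:complete} and criterion (\ref{eqn:springer}) to these extensions.

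In (1) we have $w(\pi)=1$, and we obtain $\pf{\bar a,\bar b}\approx\pf{\bar a',\bar b'}$ over $\kappa(w)$. As $m-1\ge1$, Lemma \ref{lem:generic} shows that these forms are isometric over $\kappa$.

In (2) we obtain $\pf{\bar a,\bar b,\bar c}\approx\pf{\bar a',\bar b',\bar c'}$ over $\kappa(w)$. As $m-1\ge3$, these forms are isometric by Lemma \ref{lem:generic}. The isometry lifts to $K_w$ by Hensel's lemma.
\end{proof}

\section{The Hasse map}\label{sec:hasse}

To pass from the completions back to $K$ we need to know which local data detect a cohomology class. Let $V$ be the set of discrete valuations of $K$ whose residue field is a global field of positive characteristic. Let $K_P$ run over the real closures of $K$.

\begin{defn}
The \emph{Hasse map} in degree $r$ is the restriction map
\[
h^r\colon H^r(K)\longrightarrow\prod_{v\in V}H^r(K_v)\times\prod_PH^r(K_P).
\]
\end{defn}

\begin{thm}[Arason, Kato]\label{thm:kato}
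Let $K$ be the function field of a curve over a global or $p$-adic field. Then $h^3$ is injective. For $r\ge4$, the map $H^r(K)\to\prod_PH^r(K_P)$ is injective.
\end{thm}

\begin{proof}
We explain how this follows from the published statements. Over any field $E$, a class that vanishes over all real closures is killed by a power of $(-1)$ \cite[Satz 3]{Arason}. Multiplication by $(-1)$ is injective on $H^r(E)$ for $r>\cd_2E(\sqrt{-1})$. In these degrees, real closures therefore detect $H^r(E)$. Since $\cd_2K(\sqrt{-1})\le3$, the second assertion follows.

In positive characteristic, $K$ is the function field of a smooth projective surface over a finite field. Here $H^3(K)$ is detected by residues along curves \cite[Theorem 0.7]{Kato86}. For a curve over a $p$-adic field, it is detected by residues along the components of the special fiber of a regular proper model \cite[Proposition 5.2]{Kato86}. All these valuations lie in $V$.

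Finally let $K=k(C)$, with $k$ a number field and $C$ geometrically integral. The map $H^3(K)\to\prod_uH^3(k_u(C))$ is injective, where $u$ runs over the places of $k$ \cite[Theorem 0.8]{Kato86}. Let $\delta\in\ker h^3$. For archimedean $u$, the class $\delta$ vanishes over $k_u(C)$ by the first paragraph. For finite $u$, take a regular proper model over the integers of $k$. The fields $K$ and $k_u(C)$ have the same completion along each component of the fiber at $u$. So $\delta$ vanishes over $k_u(C)$ by the $p$-adic case. Hence $\delta=0$.
\end{proof}

Now let $K/F$ be any finitely generated extension. A valuation of $K$ is \emph{divisorial} if it comes from a prime divisor on a normal $F$-variety with function field $K$. Let $H^3_{\nr}(K/F)$ be the group of classes in $H^3(K)$ whose residues at all divisorial valuations vanish.

\begin{prop}\label{prop:constant}
If $K/F$ is stably rational, every class in $H^3_{\nr}(K/F)$ comes from $H^3(F)$.
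\end{prop}

\begin{proof}
Write $K(t_1,\dots,t_j)=F(x_1,\dots,x_N)$. A divisorial valuation of this field restricts on $K$ either trivially or to a multiple of a divisorial valuation. So the class is unramified along every prime divisor of $\mathbb A^N_F$, and is therefore constant \cite[Part 1, Theorem 10.1]{GMS}. The map $H^3(K)\to H^3(K(t_1,\dots,t_j))$ is injective.
\end{proof}

The last ingredient detects Brauer classes on divisors. For smooth projective varieties it is a standard consequence of the Lefschetz theorems.

\begin{prop}\label{prop:lefschetz}
Let $Y$ be a regular integral variety of dimension at least four over a field $F$. Let $\alpha\in\Br(Y)[2]$ be nonzero over $F(Y)$. Then there is a prime divisor $Z\subset Y$ such that $\alpha$ is nonzero over $F(Z)$.
\end{prop}

\begin{proof}
If $F$ is infinite, let $F_1$ be its perfect closure. If $F$ is finite, let $F_1$ be its $\ZZ_3$-extension. Then $F_1$ is infinite and perfect, and the compositum $F_1\cdot F(Y)$ is a union of odd degree extensions of $F(Y)$. By Gabber's theorem on alterations \cite[Theorem 2.1]{IT}, some odd degree extension of this compositum is the function field of a smooth projective $F_1$-variety $W$. The class $\alpha$ stays nonzero over $F_1(W)$. Enlarging $F_1$ inside this field, we may assume that $W$ is geometrically connected.

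A dense open subset $W^\circ\subset W$ maps to $Y$ with algebraic residue field extensions. It suffices to find a prime divisor $H\subset W$, meeting $W^\circ$, over whose function field $\alpha$ is nonzero. Indeed, we may then take for $Z$ the closure of the image of $H\cap W^\circ$.

By Serre duality and Serre vanishing, there is a very ample $\OO(1)$ with
\begin{equation}\label{eqn:vanishing}
H^i(W,\OO(-j))=0\qquad\text{for }i\le3\text{ and }j\ge1.
\end{equation}
Let $H$ be a general hyperplane section over $F_1$. It is smooth and geometrically integral.

Suppose first that $\alpha$ has nonzero residue along a prime divisor $D\subset W$. Choose a smooth dense open subset $D^\circ\subset D$, disjoint from the other ramification divisors, over which the residue is a connected \'etale double cover $\widetilde D\to D^\circ$. The section $H$ is transversal to $D^\circ$. Since $\dim\widetilde D\ge3$, Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jou} shows that the preimage of $H$ in each geometric component of $\widetilde D$ is irreducible. The Galois group permutes these components transitively, so $\widetilde D$ stays connected over $D^\circ\cap H$. This restricted cover is the residue of $\alpha|_H$ along $D^\circ\cap H$. Hence $\alpha$ is nonzero over $F_1(H)$.

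Otherwise $\alpha\in\Br(W)[2]$ by purity. Lift it to $\tilde\alpha\in H^2(W,\mu_2)$. The weak Lefschetz theorem and the Hochschild--Serre spectral sequence show that
\[
H^2(W,\mu_2)\longrightarrow H^2(H,\mu_2)
\]
is injective. By (\ref{eqn:vanishing}) we have $H^i(H,\OO(-j))=0$ for $i=1,2$ and $j\ge1$. The Grothendieck--Lefschetz theorem \cite[Expos\'e XII, Corollaire 3.6]{SGA2} then gives $\Pic(W)\cong\Pic(H)$.

Suppose that $\alpha$ vanishes over $F_1(H)$. As $H$ is regular, it vanishes in $\Br(H)$, so $\tilde\alpha|_H$ is the class of a line bundle. Extend that bundle to $W$. By injectivity its class is $\tilde\alpha$. Thus $\alpha=0$, a contradiction.
\end{proof}

\section{Computations over function fields and the genus}\label{sec:global}

We can now state and prove the main theorem.

\begin{thm}\label{thm:main}
Let $K$ be a field of characteristic not $2$.
\begin{enumerate}
\item Suppose that $K$ is the function field of a curve over a global or $p$-adic field. Then every $K$-group of type $G_2$ has trivial genus. If the characteristic is not $3$, so does every quadratically split $K$-group of type $F_4$.
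\item Suppose that $K$ is stably rational of transcendence degree at least five over a field $F$. Then every $K$-group of type $G_2$ has trivial genus.
\end{enumerate}
\end{thm}

By Proposition \ref{prop:tori}, it is enough to show that $\varphi\approx\psi$ implies $\varphi\cong\psi$ for the relevant Pfister forms. The second part rests on the following statement, which holds for all function fields of large dimension.

\begin{thm}\label{thm:unramified}
Let $K/F$ be finitely generated of transcendence degree at least five, and let $\varphi\approx\psi$ be $3$-fold Pfister forms over $K$. Then $e(\varphi)-e(\psi)$ lies in $H^3_{\nr}(K/F)$.
\end{thm}

\begin{proof}
Let $v$ be the valuation of a prime divisor $Y$ on a normal model $X$. We must show that $\partial_ve(\varphi)=\partial_ve(\psi)$. By Lemma \ref{lem:ramified} we may assume that both residues are nonzero. Then $\epsilon=\epsilon'=1$ in (\ref{eqn:normal}).

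Shrink $X$ around the generic point of $Y$ so that $X$ and $Y$ are regular, $Y$ has equation $\pi=0$, and $a,b,c,a',b',c'$ are units on $X$. The difference of the two residues is the generic value of
\[
\alpha=(a,b)|_Y-(a',b')|_Y\in\Br(Y)[2].
\]
Suppose that it is nonzero. Since $\dim Y\ge4$, Proposition \ref{prop:lefschetz} gives a prime divisor $Z\subset Y$ with $\alpha\ne0$ over $F(Z)$.

The ring $R=\OO_{X,Z}$ is regular of dimension two, with residue field $F(Z)$. Since $Y$ is regular, $\pi$ belongs to a regular system of parameters. Proposition \ref{prop:blowup}(1) now says that $\alpha=0$ over $F(Z)$, a contradiction.
\end{proof}

\begin{cor}\label{cor:embed}
Let $K/F$ be as in Theorem \ref{thm:unramified}, and let $G$ be a $K$-group of type $G_2$. Then
\[
G'\longmapsto e(\varphi_3(G'))-e(\varphi_3(G))
\]
is an injection of $\gen_K(G)$ into $H^3_{\nr}(K/F)$.
\end{cor}

\begin{proof}
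Combine Proposition \ref{prop:tori} with Theorem \ref{thm:unramified}. The map is injective because $e(\varphi_3(G'))$ determines $G'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\varphi\approx\psi$ be $r$-fold Pfister forms over $K$, and put $\delta=e(\varphi)-e(\psi)$. We show that $\delta=0$, for $r\ge3$ in case (1) and for $r=3$ in case (2).

In case (1), the class $\delta$ vanishes over every real closure by Proposition \ref{prop:real}. If $r=3$, it also vanishes over $K_v$ for all $v\in V$ by Proposition \ref{prop:globalres}. Theorem \ref{thm:kato} gives $\delta=0$.

In case (2), Theorem \ref{thm:unramified} and Proposition \ref{prop:constant} show that $\delta$ is the image of a class $\delta_0\in H^3(F)$. If $F$ is finite, then $H^3(F)=0$ and we are done. Suppose that $F$ is infinite. Write $\varphi=\pf{a,b,c}$ and $\psi=\pf{a',b',c'}$, and choose a regular model $X$ of $K$ on which the six entries are units. Since $X$ is unirational, it has an $F$-point $x$.

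The local ring at $x$ has dimension at least five and residue field $F$. Let $w$ be the order of vanishing at $x$. By Proposition \ref{prop:blowup}(2), the class $\delta_0$ vanishes over $K_w$. The residue field of $w$ is purely transcendental over $F$, so $H^3(F)\to H^3(K_w)$ is injective. Hence $\delta_0=0$.
\end{proof}

The proof used only the relation $\approx$, so it also gives a statement about octonions.

\begin{cor}
Over a field as in either part of Theorem \ref{thm:main}, two octonion division algebras with the same quadratic subfields are isomorphic.
\end{cor}

\begin{proof}
For a nonsquare $f$, the field $K(\sqrt f)$ embeds in the algebra with norm form $\varphi$ exactly when $-f\in D_K(\varphi')$. By Lemma \ref{lem:values} the two norm forms satisfy $\varphi\approx\psi$.
\end{proof}

\begin{rmk}
In Theorem \ref{thm:main}(2), transcendence degree four suffices if $F$ is itself finitely generated of positive transcendence degree over a subfield $F_0$. One applies Theorem \ref{thm:unramified} to $K/F_0$, whose divisorial valuations include those of $K/F$. The last step of the proof needs only a local ring of dimension four.
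\end{rmk}

\begin{rmk}\label{rmk:open}
Two gaps remain. First, for a number field $k$, our results cover $k(x_1,\dots,x_n)$ for $n=1$ and $n\ge5$, but not for $n=2,3,4$. Second, for a general function field of large dimension, Corollary \ref{cor:embed} bounds the genus by a group that is not known to be finite, even when $K$ is finitely generated.

Proposition \ref{prop:blowup}(2) gives a further constraint in the second case. On a suitable model, the class $e(\varphi)-e(\psi)$ specializes to zero at every point of codimension at least four. An analogue of Proposition \ref{prop:lefschetz} for $H^3$ would therefore make the genus trivial over all function fields of sufficiently large dimension. We do not know how to prove such an analogue.
\end{rmk}

\end{document}
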